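\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\met}{\mathsf{g}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Hf}{\mathscr{H}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Cs}{C^{\infty}_{\mathrm{Sing}}}
\newcommand{\Cn}{C^{\infty}_{0}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nat}{Nat}

\begin{document}
\title{Costello's counterterms as a Birkhoff factorization}
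\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Costello's construction of an effective scalar field theory on a compact Riemannian manifold is a Birkhoff factorization in the sense of Connes and Kreimer. The Hopf algebra is generated by one-particle irreducible graphs, and neither it nor the character being factorized depends on the manifold. The negative factor gives the counterterms and the positive factor gives the short distance behavior of the renormalized amplitudes. We also determine the exact dependence of the counterterms on the cutoff and on the renormalization scheme. This strengthens Hamilton's theorem comparing Costello's construction with the BPHZ algorithm.
\end{abstract}
\maketitle

\section{Introduction}

Costello \cite{cos} builds an effective field theory from a local interaction on a compact Riemannian manifold by cutting off the heat kernel at a small time $\eps$ and removing singular terms order by order. Connes and Kreimer \cite{ckI}, \cite{ckII} renormalize a theory on flat space by viewing its Feynman rules as a character $\varphi$ of a Hopf algebra of one-particle irreducible (1PI) graphs and forming the Birkhoff factorization $\varphi=\varphi_-^{-1}*\varphi_+$. In \cite[Ch.~1, \S 11.5]{cos}, Costello leaves open whether this Hopf algebra has any relation to his construction.

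The closest result is due to Hamilton \cite[Theorem 5.2]{ham}, who proved that Costello's counterterms are sums of counterterms produced by a recursion of BPHZ type, and that the two resulting effective theories agree. Three things separate that theorem from a Birkhoff factorization. The recursion runs over all graphs and all their subgraphs, with no restriction to irreducible or divergent ones. Its terms are distributions on a particular manifold, where there are no external momenta in which to expand. Finally, a Birkhoff factorization needs products of purely singular functions to be purely singular, and we will see that this fails for every renormalization scheme in Costello's sense.

In this paper we overcome these difficulties. Given a dimension and bounds on the number of derivatives in the interaction, we construct one Hopf algebra of 1PI graphs and one character $\varphi$, defined by Gaussian integrals. We show that $\varphi_-$ computes the counterterms of Costello and of Hamilton on every compact manifold of that dimension, for every local interaction obeying the bounds. Only superficially divergent 1PI graphs contribute, and their counterterms are universal polynomials in the curvature, the mass, the coefficients of the interaction and their covariant derivatives. In minimal subtraction the dependence on the cutoff is exactly
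\[ \varphi_-(\eps)=\exp(-\beta\log\eps)*\theta_\eps(\alpha), \]
where $\alpha$ is a real character, $\beta$ is an infinitesimal character and $\theta$ is the scaling action. Any other scheme multiplies $\varphi_-$ by a convergent character, again independent of the manifold. As in \cite{ham}, the fields are scalar and the manifold has no boundary; we do not treat gauge theories.

Several other works are related. Bruned, Laubie and Minguella \cite{blm} recently gave a partial answer to Costello's question by showing that, on a flat torus, diagrams renormalized with a Connes--Kreimer coproduct solve the Polchinski equation with BPHZ boundary conditions. Girelli, Krajewski and Martinetti \cite{gkm} interpret a change of initial condition in a flow equation as a Birkhoff factorization for rooted trees. Agarwala \cite{aga} studies the Connes--Kreimer formalism on a compact manifold, regularizing by complex powers of the Laplacian. None of these identifies Costello's counterterms. Renormalization on curved spaces is also treated by Hollands and Wald \cite{hw}, from whom we take the ideas of working on all backgrounds at once and of defining the renormalization group by scaling the metric, by Kopper and M\"uller \cite{km} using flow equations, and by Bilal and Ferrari \cite{bf} using spectral cutoffs. Our analysis rests on Hepp's sectors \cite{hepp}, as applied to heat kernels by Dang and Zhang \cite{dz}. It does not use the asymptotic estimates of \cite[Appendix 1]{cos}, which were revised by Albert \cite{alb}.

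The paper is organized as follows. Section \ref{sec_eft} sets up the two known constructions of counterterms. Section \ref{sec_short} analyzes Feynman amplitudes at short times and extracts their local parts. Section \ref{sec_hopf} assembles these local parts into a character of a Hopf algebra. The main theorem is stated and proved in Section \ref{sec_main}.

\subsection*{Notation and conventions}

We work over $\R$ and fix a dimension $d\geq1$. Manifolds are nonempty, compact, $d$-dimensional and without boundary. For a finite set $A$ we write $\D(A)$ for the space of distributions on $M^A$, regarded as multilinear functionals of fields $f_a\in C^\infty(M)$, $a\in A$. Smoothness, limits and expansions of $\D(A)$-valued functions are understood after pairing with a test function. Each of our estimates involves only finitely many derivatives of the test function, so it also holds in the strong topology.

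In an asymptotic expansion $\sum_{p,q}\eps^{p/2}(\log\eps)^q a_{pq}$ as $\eps\to0$, the integer $p$ is bounded below, and for each $p$ only finitely many $q\geq0$ occur. We call a term \emph{singular} if $p<0$ or $p=0<q$. The coefficients of such an expansion are unique, and the function has a limit precisely when the singular terms vanish. If $H$ is smooth in $s\in[0,1]$, then $H^{[k]}$ is the coefficient of $s^k$ in its Taylor series at zero.

\section{Effective field theory and counterterms} \label{sec_eft}

In this section we recall the constructions of \cite{cos} and \cite{ham}, in a notation suited to composing operations on graphs.

\subsection{Geometric setting}

Let $(M,\met)$ be a Riemannian manifold with nonnegative Laplacian $\Delta$, and let $m>0$. Write $K_t$ for the kernel of $e^{-t(\Delta+m^2)}$. The propagator
\[ P(\eps,L):=\int_\eps^L K_t\,dt,\qquad 0<\eps<\infty,\quad 0<L\leq\infty, \]
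is a smooth symmetric function on $M\times M$.

\begin{defi}
A functional is \emph{local of order at most $k$} if it is a finite sum of functionals $\int_M\prod_a D_af_a$, where the $D_a$ are differential operators whose orders add up to at most $k$. Constants count as local. A \emph{local interaction} $I$ is a family of symmetric local functionals $I_{gn}\in\D(\{1,\ldots,n\})$, indexed by $g,n\geq0$ with $2g-2+n>0$.
\end{defi}

This family represents the series $\sum\hbar^gI_{gn}(f,\ldots,f)/n!$. We omit the constant $\hbar I_{10}$ allowed in \cite{ham}, which none of the constructions alters.

\subsection{Rules on stable graphs}

By a graph we mean a connected stable graph \cite{gk}. It has vertices $V(\Gamma)$, edges $E(\Gamma)$ and legs $L(\Gamma)$. Each vertex $v$ is a set of half-edges and carries a genus $g_v\geq0$ with $2g_v-2+|v|>0$. We write $\ell(\Gamma)$ for the first Betti number and put $g(\Gamma):=\ell(\Gamma)+\sum_vg_v$. The \emph{type} of $\Gamma$ is $(g,n)=(g(\Gamma),|L(\Gamma)|)$, and that of $v$ is $(g_v,|v|)$. We have
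\begin{equation} \label{eqn_euler}
2g-2+n=\sum_v(2g_v-2+|v|).
\end{equation}
Hence there are finitely many graphs of each type, and if $\Gamma$ has an edge then the type of every vertex precedes that of $\Gamma$ lexicographically.

A graph without edges is a \emph{corolla}. A \emph{bridge} is an edge whose removal disconnects the graph. A graph is \emph{1PI} if it has an edge but no bridge. Contracting a subset $\gamma\subset E(\Gamma)$ gives a graph $\Gamma/\gamma$ of the same type. Each vertex $v$ of $\Gamma/\gamma$ comes from a graph $\gamma_v$, possibly a corolla, with genus $g_v$ and set of legs $v$.

\begin{defi}
A \emph{collection} $\mathcal X$ is a family of vector spaces $\mathcal X(g,A)$, for $2g-2+|A|>0$, functorial in bijections of $A$. Put
\[ \mathcal X^{\mathrm{in}}_\Gamma:=\bigotimes_{v\in V(\Gamma)}\mathcal X(g_v,v),\qquad \mathcal X^{\mathrm{out}}_\Gamma:=\mathcal X(g(\Gamma),L(\Gamma)). \]
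A \emph{rule} $u:\mathcal X\to\mathcal Y$ is a family of linear maps $u_\Gamma:\mathcal X^{\mathrm{in}}_\Gamma\to\mathcal Y^{\mathrm{out}}_\Gamma$, one for every graph, compatible with isomorphisms. Rules are composed by
\begin{equation} \label{eqn_comp}
(u\circ u')_\Gamma:=\sum_{\gamma\subset E(\Gamma)}u_{\Gamma/\gamma}\circ u'_\gamma,\qquad\text{where}\quad u'_\gamma:=\bigotimes_{v\in V(\Gamma/\gamma)}u'_{\gamma_v}.
\end{equation}
If $J$ is a family of symmetric elements $J_{gn}\in\mathcal X(g,\{1,\ldots,n\})$, we put
\[ u_\Gamma(J):=u_\Gamma\Big(\bigotimes_vJ_{g_v,|v|}\Big),\qquad (u\cdot J)_{gn}:=\sum_\Gamma\frac{u_\Gamma(J)}{|\Aut(\Gamma)|}. \]
The sum is over isomorphism classes of graphs of genus $g$ with legs labeled by $1,\ldots,n$, and automorphisms fix the labels.
\end{defi}

The basic example is the Feynman rule $F(P)$ on the collection $\D(g,A):=\D(A)$. Here $P$ is a smooth symmetric kernel, and $F(P)_\Gamma$ pairs the tensor product of the vertex distributions with one copy of $P$ for each edge. Costello's renormalization group flow is $W(I,P)=F(P)\cdot I$. The next lemma contains the combinatorics of the proof of \cite[Theorem 5.2]{ham}.

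\begin{lemma} \label{lem_comp}
Composition of rules is associative, and
\[ (u\circ u')\cdot J=u\cdot(u'\cdot J),\qquad F(P_1+P_2)=F(P_2)\circ F(P_1). \]
\end{lemma}

\begin{proof}
Both bracketings of a triple composite give the same sum over chains $\gamma\subset\gamma'\subset E(\Gamma)$. The last identity comes from expanding the product over edges and letting $\gamma$ be the set of edges carrying $P_1$.

By the orbit-stabilizer theorem, $(u\circ u')\cdot J$ is the sum of $u_{\Gamma/\gamma}(u'_\gamma(J))/|\Aut(\Gamma,\gamma)|$ over isomorphism classes of pairs $(\Gamma,\gamma)$. A pair is equivalent to a graph $\Gamma'=\Gamma/\gamma$ together with, for each vertex $v$, a graph $\gamma_v$ of genus $g_v$ whose legs are labeled by $v$. For fixed $\Gamma'$, the classes of pairs are the $\Aut(\Gamma')$-orbits of tuples of classes $([\gamma_v])_v$. Moreover $|\Aut(\Gamma,\gamma)|$ is the order of the stabilizer of the tuple times $\prod_v|\Aut(\gamma_v)|$. The sum is therefore a sum over $\Gamma'$ and all tuples with weight $|\Aut(\Gamma')|^{-1}\prod_v|\Aut(\gamma_v)|^{-1}$, which is $u\cdot(u'\cdot J)$.
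\end{proof}

\subsection{The two constructions of counterterms} \label{sec_two}

\begin{defi}
Let $\Cn\subset C^\infty(0,1)$ be the algebra of functions having a limit at zero. A \emph{renormalization scheme} is a linear complement $\Cs$ of $\Cn$. We write $T$ for the projection onto $\Cs$.
\end{defi}

Fix a scheme and a local interaction $I$. We only need the following properties of the two constructions.

Costello's counterterms $I^{CT}_{gn}(\eps)$ are finite sums of local functionals with coefficients in $\Cs$, such that
\begin{equation} \label{eqn_cos}
I[L]:=\lim_{\eps\to0}W\big(I-I^{CT}(\eps),P(\eps,L)\big)
\end{equation}
exists for $0<L\leq\infty$. The family $I[L]$ is his effective field theory; see \cite[Ch.~2, \S\S10--11]{cos} or \cite[Theorems 3.5 and 3.8]{ham}.

Hamilton's BPHZ counterterms $C_\Gamma(\eps)\in\Cs\otimes\D(L(\Gamma))$ are attached to the graphs with at least one edge. If we let $C$ of a corolla be the corresponding term of $I$, then
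\begin{equation} \label{eqn_bphz}
R_\Gamma(L):=\lim_{\eps\to0}\sum_{\gamma\subset E(\Gamma)}F(P(\eps,L))_{\Gamma/\gamma}\Big(\bigotimes_vC_{\gamma_v}(\eps)\Big)
\end{equation}
exists for $0<L\leq\infty$; see \cite[\S4.2]{ham}. His theorem says that $I^{CT}=-\sum_\Gamma C_\Gamma/|\Aut(\Gamma)|$ and $I[L]=\sum_\Gamma R_\Gamma(L)/|\Aut(\Gamma)|$.

These properties determine both sets of counterterms. Indeed, the $(g,n)$ component of \eqref{eqn_cos} involves $-I^{CT}_{gn}$ and otherwise only counterterms of earlier types, while \eqref{eqn_bphz} involves $C_\Gamma$ and otherwise only graphs with fewer edges. Since a convergent element of $\Cs\otimes\D(A)$ is zero, uniqueness follows by induction.

\section{Feynman amplitudes at short times} \label{sec_short}

In this section we show that the local part of a Feynman amplitude is given by a formula valid on all manifolds, and we describe its dependence on the cutoffs.

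\subsection{Natural functionals}

Fix a list, possibly empty, of symbols $c_i$. Each has a rank and a positive integer \emph{charge}, and there are finitely many of each charge. They will stand for the variable coefficients of an interaction.

\begin{defi}
A \emph{background} $b$ is a Riemannian manifold $(M,\met)$ with a mass $m>0$ and smooth covariant tensor fields $c_i$ of the given ranks. A \emph{monomial} in the fields $(f_a)_{a\in A}$ is a power of $m^2$ times a complete contraction of iterated covariant derivatives of the curvature tensor, the $c_i$ and the $f_a$, in which each $f_a$ occurs exactly once. Its \emph{weight} is computed by counting $1$ for each derivative and $2$ for each curvature factor and each $m^2$. Its \emph{charge} is the sum of the charges of its factors $c_i$.

Integrating a linear combination of monomials over $M$ gives an assignment $O:b\mapsto O|_b\in\D(A)$. We call such an assignment a \emph{natural functional}, and write $\Nat^k(A)$ for the space of those arising from monomials of weight $k$.
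\end{defi}

Thus two natural functionals are equal when they agree on every background. If $O\in\Nat^k(A)$, then $O|_b$ is local of order at most $k$.

For $\sigma>0$, let $b_\sigma$ have metric $\sigma^{-2}\met$, mass $\sigma m$ and tensors $\sigma^{-\operatorname{rank}c_i}c_i$. Then
\begin{equation} \label{eqn_scale}
O|_{b_\sigma}=\sigma^{k-d}O|_b\quad\text{for }O\in\Nat^k(A),\qquad K^{b_\sigma}_t=\sigma^dK^b_{\sigma^2t}.
\end{equation}
In particular the sum of the spaces $\Nat^k(A)$ is direct, and a natural functional that scales by $\sigma^{k-d}$ lies in $\Nat^k(A)$.

A \emph{decoration} of a graph $\Gamma$ is a tensor $O=\bigotimes_vO_v$ with $O_v\in\Nat^{k_v}(v)$. We put
\[ \kappa:=d\,\ell(\Gamma)+\sum_vk_v,\qquad \omega=\omega(\Gamma,O):=\kappa-2|E(\Gamma)|. \]
The number $\omega$ is the \emph{superficial degree of divergence}. Let $F^b(\eps,L)$ be the rule that evaluates a decoration on $b$ and then applies $F(P(\eps,L))$. If $\Gamma$ has $\nu\geq1$ edges and $\eps<L$, then
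\[ F^b_\Gamma(\eps,L)(O)=\int_{[\eps,L]^\nu}w^b(t)\,dt, \]
where $w^b(t)\in\D(L(\Gamma))$ is obtained by placing $K_{t_e}$ on each edge $e$. By \eqref{eqn_scale},
\begin{equation} \label{eqn_wscale}
w^{b_\sigma}(t)=\sigma^{\kappa-d}w^b(\sigma^2t).
\end{equation}

\subsection{Hepp sectors}

We use the standard short time expansion of the heat kernel \cite[Theorems 2.26 and 2.30]{bgv}, summed by Borel's lemma. Let $\rho$ be the distance function. For every small $\delta>0$ we have $K_t=K^\sharp_t+K^\flat_t$ for $0<t\leq1$, where
\[ K_t^\sharp(y,y')=(4\pi t)^{-d/2}e^{-\rho(y,y')^2/4t}\,\Omega(t,y,y'). \]
Here $\Omega$ and $K^\flat$ are smooth on $[0,1]\times M\times M$, the support of $\Omega$ lies in $\{\rho<\delta\}$, and $K^\flat$ vanishes to infinite order at $t=0$.

In normal coordinates, the Taylor coefficients at the origin of $\rho^2$ and $\Omega$ are universal polynomials in $m^2$ and the Taylor coefficients of $\met$. For the exponential map, and hence for its inverse, its Jacobian and $\rho^2$, this follows from the geodesic equation. It follows for $\Omega$ because the recursion for the heat coefficients only applies $\Delta+m^2$, multiplies by powers of the Jacobian and integrates along geodesics.

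Numbering the edges $1,\ldots,\nu$ determines a \emph{Hepp sector} $0<t_1\leq\cdots\leq t_\nu\leq1$, with coordinates $x\in(0,1]^\nu$ given by
\[ t_e=s_e^2,\qquad s_e=x_ex_{e+1}\cdots x_\nu. \]
Part \eqref{it_smooth} below is a version, for derivative couplings, of the resolution of singularities in \cite{dz}.

\begin{prop} \label{prop_sector}
Let $O$ be a decoration of a graph $\Gamma$ with $\nu\geq1$ edges.
\begin{enumerate}
\item \label{it_smooth}
On each Hepp sector,
\[ w^b(t)=x_\nu^{-\kappa}(x_1\cdots x_{\nu-1})^{-a}h(x) \]
for some integer $a\geq0$ and some smooth $h:[0,1]^\nu\to\D(L(\Gamma))$.
\item \label{it_root}
Choose a leg $l$ and fix the fields on the other legs. Then $w^b(t)$, as a functional of $f_l$, is integration against a smooth function on $M$. This function has the form in \eqref{it_smooth} with $h\in C^\infty([0,1]^\nu\times M)$.
\item \label{it_local}
There are $w_k(t)\in\Nat^k(L(\Gamma))$, independent of $b$, such that
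\[ w^b(\sigma^2t)\simeq\sum_{k\geq0}\sigma^{k-\kappa}\,w_k(t)|_b\qquad(\sigma\to0). \]
Each $w_k$ is a finite sum of natural functionals with coefficients in $U^{-d/2}\,\R[t_e^{\pm1},U^{-1}]$, where $U$ is the sum over spanning trees of the product of the $t_e$ not in the tree. If the charge of $O_v$ is at most $\chi_v$, then that of $w_k$ is at most $\sum_v\chi_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $e_\pm$ for the endpoints of $e$, and expand $K=K^\sharp+K^\flat$ on every edge. The value of $w^b(t)$ on a test function is a finite sum of integrals
\begin{equation} \label{eqn_term}
\int_{M^{V(\Gamma)}}\psi(t,y)\prod_{e\in S}(D_eK^\sharp_{t_e})(y_{e_+},y_{e_-})\,dy,\qquad S\subset E(\Gamma).
\end{equation}
Here $D_e$ is a differential operator on $M\times M$ of order $n_e$, with $\sum n_e\leq\sum k_v$. The function $\psi$ is smooth on $[0,1]^\nu\times M^{V(\Gamma)}$, and it vanishes to infinite order at $t_e=0$ for $e\notin S$.

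Consider the graph with vertices $V(\Gamma)$ and edges $S$. Choose a root in each component. Build a spanning forest by examining the edges of $S$ in increasing order and keeping those that create no cycle. The endpoints of any $e\in S$ are then joined by a path of forest edges $e'\leq e$.

Replace the integral over each root by an integral over the orthonormal frame bundle, with normalized Haar measure on the fibers. A frame gives normal coordinates $z_v\in\R^d$ for the vertices of that component, with the root at $0$. By Taylor's formula and compactness, there is $\delta_0>0$ such that in all these charts
\[ \rho(z,z')^2=Q_{z,z'}(z-z'),\qquad |z|,|z'|\leq\delta_0, \]
for a smooth family of quadratic forms with $Q_{z,z'}(\eta)\geq\frac12|\eta|^2$ and $Q_{0,0}(\eta)=|\eta|^2$. Take $\delta<\delta_0/(2|V(\Gamma)|)$. The integrand of \eqref{eqn_term} then vanishes unless all $|z_v|<\delta_0/2$, so we may insert into $\psi$ smooth cutoffs supported in $|z_v|<\delta_0$. Each derivative of $K^\sharp_{s^2}$ costs at most one power of $s$, so
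\[ (D_eK^\sharp_{s^2})(z,z')=s^{-d-n_e}\,\Phi_e\Big(s,z,z',\frac{z-z'}{s}\Big). \]
The function $\Phi_e$ is smooth in the frame and in its arguments, up to $s=0$. It and all its derivatives decrease rapidly in the last argument, uniformly in the others.

For each forest edge substitute $z_{e_+}-z_{e_-}=s_e\xi_e$. Every $z_v$ is then a polynomial in $x$ and $\xi$. So is
\[ \frac{z_{e_+}-z_{e_-}}{s_e}=\sum_{e'}\pm\,x_{e'}\cdots x_{e-1}\,\xi_{e'}\qquad(e\in S), \]
where $e'$ runs over the path chosen above. For a forest edge this expression is $\xi_e$. Thus \eqref{eqn_term} equals
\begin{equation} \label{eqn_prefactor}
\prod_{e\in S}s_e^{-d-n_e}\prod_{e\text{ in the forest}}s_e^{d}
\end{equation}
times an integral over the frames and $\xi$. The integrand is smooth in $x\in[0,1]^\nu$, and all its derivatives decrease rapidly in $\xi$. The integral is therefore smooth in $x$. At most $\ell(\Gamma)$ edges of $S$ lie outside the forest, so the exponent of $x_\nu$ in the monomial \eqref{eqn_prefactor} is at least $-\kappa$. This proves \eqref{it_smooth}.

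For \eqref{it_root}, integrate by parts at the vertex carrying $l$ until no derivative acts on $f_l$. This does not increase the order. Make that vertex a root, and repeat the argument without integrating over its position.

We turn to \eqref{it_local}. Replacing $t$ by $\sigma^2t$ replaces $x_\nu$ by $\sigma x_\nu$, so the expansion exists by \eqref{it_smooth}. Terms with $S\neq E(\Gamma)$ vanish to infinite order in $\sigma$. In the remaining terms we have just seen that we may expand under the integral sign after setting $z_v=\sigma\zeta_v$, since $\zeta$ is a fixed linear function of $\xi$. Write the $O_v$ as combinations of monomials and express these in the coordinates. A derivative of $K_t^\sharp$ is $t^{-d/2}e^{-\rho^2/4t}$ times a polynomial in $t^{-1}$ with smooth coefficients, and $\rho(\sigma\zeta,\sigma\zeta')^2=\sigma^2|\zeta-\zeta'|^2+O(\sigma^3)$. Hence each coefficient of the expansion is the integral over the frame bundle of
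\begin{equation} \label{eqn_gauss}
\prod_e(4\pi t_e)^{-d/2}\int_{(\R^d)^{|V(\Gamma)|-1}}\exp\Big(-\sum_e\frac{|\zeta_{e_+}-\zeta_{e_-}|^2}{4t_e}\Big)\,\Pi\,d\zeta.
\end{equation}
Here $\Pi$ is a polynomial, the same for all backgrounds, in $\zeta$, the $t_e^{\pm1}$, $m^2$ and the Taylor coefficients of $\met$, the $c_i$ and the fields. It is linear in each field, and each of its terms contains exactly the factors $c_i$ of one choice of monomials at the vertices.

By the matrix-tree theorem, \eqref{eqn_gauss} equals $(4\pi)^{-d\ell(\Gamma)/2}U^{-d/2}$ when $\Pi=1$, and the covariance of the Gaussian has entries in $\R[t_e^{\pm1},U^{-1}]$. Wick's theorem gives the stated dependence on $t$.

Taylor coefficients in normal coordinates are universal polynomials in the covariant derivatives of the curvature and of the tensors concerned. By Weyl's theorem, the average over $O(d)$ of a polynomial in such tensors is a linear combination of complete contractions; see \cite{abp} for both facts. So the coefficient of $\sigma^{k-\kappa}$ is a natural functional with the stated charge. By \eqref{eqn_wscale} it scales like an element of $\Nat^k$, and hence is one.
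\end{proof}

Uniqueness of asymptotic expansions shows that $w_k$ depends linearly on $O$, is compatible with isomorphisms of graphs, and is homogeneous of degree $(k-\kappa)/2$ in $t$.

\begin{defi}
The \emph{local amplitude of weight $k$} is
\[ \varphi^k_\Gamma(\eps,L)(O):=\int_{[\eps,L]^\nu}w_k(t)\,dt\in\Nat^k(L(\Gamma)),\qquad 0<\eps<L<\infty. \]
\end{defi}

\subsection{Dependence on the cutoffs}

The following lemma is an elementary case of Melrose's push-forward theorem \cite{mel}.

\begin{lemma} \label{lem_push}
Let $a\geq0$ be an integer and let $h(x,s)$ be smooth on $[0,1]^\nu\times[0,1]$. As $r\to0$,
\[ \int_{x\in[0,1]^\nu,\ x_1\cdots x_\nu\geq r}(x_1\cdots x_\nu)^{-a}h(x,s)\,dx\simeq\sum_{p,q}r^p(\log r)^qh_{pq}(s) \]
with $h_{pq}$ smooth on $[0,1]$. The expansion is uniform in $s$ and may be differentiated in $s$. The same holds with further smooth parameters in a compact manifold.
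\end{lemma}

\begin{proof}
Fix $n>a$ and apply Taylor's formula of order $n$ in each $x_i$. This writes $h$ as a finite sum of terms
\[ \prod_{i\in S}x_i^{j_i}\cdot X^n\,\tilde h,\qquad X:=\prod_{i\notin S}x_i, \]
where $S\subset\{1,\ldots,\nu\}$, $0\leq j_i<n$, and $\tilde h$ is a smooth function of $s$ and $(x_i)_{i\notin S}$.

For $0<u\leq1$, the integral of $\prod_{i\in S}x_i^{j_i-a}$ over $\prod_{i\in S}x_i\geq u$ is a linear combination of functions $u^p(\log u)^q$ with $\min(0,1-a)\leq p\leq n-a$. Indeed, in the variables $-\log x_i$ it is a convolution of a constant with exponentials of rates $j_i-a+1$. Taking $u=r/X$, we are left with integrals
\[ r^p\int_{X\geq r}X^{n-a-p}\big(\log(r/X)\big)^q\,\tilde h\prod_{i\notin S}dx_i. \]
Extending such an integral to the whole cube gives $r^p$ times a polynomial in $\log r$ with coefficients smooth in $s$. On the added region $X<r$ we have $X^{n-a-p}\leq r^{n-a-p}$ and $|\log(r/X)|\leq|\log X|$, so the error is $O(r^{n-a})$. The same bounds apply to derivatives in the parameters. As $n$ is arbitrary, the lemma follows.
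\end{proof}

\begin{cor} \label{cor_cut}
Let $O$ be a decoration of a graph $\Gamma$ with at least one edge. For $0<\eps<L\leq1$,
\[ F^b_\Gamma(\eps,L)(O)=L^{-\omega/2}B\big(\sqrt{\eps/L},\sqrt L\big),\qquad \varphi^k_\Gamma(\eps,L)(O)|_b=L^{(k-\omega)/2}B^{[k]}\big(\sqrt{\eps/L}\big), \]
where $B(r,s)$ is smooth in $s\in[0,1]$ and has an expansion in $r$ as in Lemma \ref{lem_push}. If a leg is distinguished as in Proposition \ref{prop_sector}\eqref{it_root}, the expansion holds in $C^\infty(M)$.
\end{cor}

\begin{proof}
Put $B(r,s):=\int_{[r^2,1]^\nu}s^\kappa w^b(s^2\tau)\,d\tau$. The two formulas follow from the substitution $t=L\tau$ and Proposition \ref{prop_sector}\eqref{it_local}. On each Hepp sector for $\tau$, the domain is $x_1\cdots x_\nu\geq r$, the Jacobian is a monomial, and the integrand is
\[ x_\nu^{-\kappa}(x_1\cdots x_{\nu-1})^{-a}h(x_1,\ldots,x_{\nu-1},sx_\nu). \]
Lemma \ref{lem_push} applies after absorbing a monomial into $h$.
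\end{proof}

\section{The Hopf algebra and the Birkhoff factorization} \label{sec_hopf}

We now organize the local amplitudes into a character. Nothing defined in this section depends on a choice of background.

\subsection{Basic definitions}

\begin{defi}
An integer valued function $N$ on types is \emph{admissible} if every 1PI graph satisfies
\begin{equation} \label{eqn_adm}
d\,\ell(\Gamma)-2|E(\Gamma)|+\sum_vN(g_v,|v|)\leq N(\Gamma):=N(g(\Gamma),|L(\Gamma)|).
\end{equation}
Given such an $N$, let $\V(g,A)$ be the space of natural functionals spanned by monomials of weight at most $N(g,|A|)$ and charge at most $2g-2+|A|$. A \emph{natural interaction} is a family $J$ of symmetric elements $J_{gn}\in\V(g,\{1,\ldots,n\})$.
\end{defi}

The spaces $\V(g,A)$ are finite dimensional and graded by weight. The usual power counting of renormalizable theories is the admissible function $N(g,n)=\lfloor d-n(d-2)/2\rfloor$. The next lemma shows that no generality is lost by considering natural interactions.

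\begin{lemma} \label{lem_all}
Let $N_0\geq0$ be any integer valued function on types. There are a list of tensors, an admissible $N$ and a natural interaction $J$ with the following property. On any $(M,\met,m)$, every local interaction $I$ with $I_{gn}$ of order at most $N_0(g,n)$ equals $J|_b$ for some values of the tensors.
\end{lemma}

\begin{proof}
There are finitely many 1PI graphs of each type, and their vertices have smaller genus. So we may choose $N\geq N_0$ satisfying \eqref{eqn_adm} by induction on the genus. For each type $(g,n)$ and each $(i_1,\ldots,i_n)$ with $\sum i_j\leq N_0(g,n)$, take one tensor $c$ of rank $\sum i_j$ and charge $2g-2+n$. Let $J_{gn}$ be the symmetrized sum of the functionals $\int_M\langle c,\nabla^{i_1}f_1\otimes\cdots\otimes\nabla^{i_n}f_n\rangle$. Every differential operator is a sum of contractions of tensors with iterated covariant derivatives, which gives the claim.
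\end{proof}

From now on the list of tensors and $N$ are fixed.

\begin{defi}
For a commutative algebra $\mathcal A$, let $G(\mathcal A)$ be the set of rules $\V\to\V$ with coefficients in $\mathcal A$ that are the identity on corollas and vanish on graphs with a bridge.
\end{defi}

A bridge of $\Gamma$ is a bridge either of $\Gamma/\gamma$ or of some $\gamma_v$. So $G(\mathcal A)$ is closed under composition. Inverses are found from \eqref{eqn_comp} by induction on the number of edges, so it is a group. It is the set of characters $\Hf\to\mathcal A$ of the symmetric algebra
\[ \Hf:=\operatorname{Sym}\Big(\bigoplus_{\Gamma\text{ 1PI}}\big(\Hom(\V^{\mathrm{in}}_\Gamma,\V^{\mathrm{out}}_\Gamma)^{\Aut(\Gamma)}\big)^*\Big), \]
where the sum is over isomorphism classes. Thus $\Hf$ is a commutative Hopf algebra, graded by $\ell$ and connected.

The algebra $\Hf$ is generated by the functions $[\Gamma;O,\varsigma]:u\mapsto\varsigma(u_\Gamma(O))$, where $O$ is a decoration and $\varsigma\in(\V_\Gamma^{\mathrm{out}})^*$. By \eqref{eqn_comp} its coproduct is
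\[ [\Gamma;O,\varsigma]\mapsto\sum_\gamma\sum_{(o_v)}\Big(\prod_v[\gamma_v;O|_{\gamma_v},o_v^*]\Big)\otimes\Big[\Gamma/\gamma;\bigotimes_vo_v,\varsigma\Big]. \]
Here each $\gamma_v$ is 1PI or a corolla, $o_v$ runs over a basis of $\V^{\mathrm{out}}_{\gamma_v}$ with dual basis $o_v^*$, and the bracket of a corolla is a scalar. This is the coproduct of Connes and Kreimer \cite{ckI}, with $\varsigma$ in the role of their external structure. Convolution of characters is $u'*u=u\circ u'$.

The \emph{component of degree $j$} of $u_\Gamma$ is the part sending each decoration of superficial degree $\omega$ to weight $\omega-j$. Degrees add under composition. Hence multiplying components of degree $j$ by $\lambda^{-j/2}$ defines automorphisms $\theta_\lambda$ of $G$, for $\lambda>0$.

\begin{defi}
The \emph{local Feynman character} $\varphi(\eps,L)\in G(\R)$ is given on 1PI graphs by
\[ \varphi_\Gamma(\eps,L):=\sum_{0\leq k\leq N(\Gamma)}\varphi^k_\Gamma(\eps,L). \]
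We write $\varphi$ for the function $\eps\mapsto\varphi(\eps,1)$ on $(0,1)$.
\end{defi}

The values lie in $\V_\Gamma^{\mathrm{out}}$ by Proposition \ref{prop_sector}\eqref{it_local} and \eqref{eqn_euler}. Homogeneity of $w_k$ gives
\begin{equation} \label{eqn_phiscale}
\varphi(\lambda\eps,\lambda L)=\theta_\lambda\varphi(\eps,L).
\end{equation}

\subsection{Minimal subtraction}

We first explain why $C^\infty(0,1)$ cannot serve as the target algebra. The proof adapts a familiar argument with almost disjoint sets, and the result is not needed later.

\begin{prop}
There is no renormalization scheme for which $\Cs$ is closed under multiplication. In particular, $T$ is never a Rota--Baxter operator on $C^\infty(0,1)$.
\end{prop}

\begin{proof}
Suppose that $\Cs$ is closed under multiplication. Choose smooth functions $\psi_n\geq0$ with maximum $1$ and support in $(\frac1{n+1},\frac1n)$. Take an uncountable family of infinite sets of positive integers, any two of which have finite intersection. For a member $X$, put $f_X:=\sum_{n\in X}\psi_n$, let $a_X$ be the limit of $f_X-Tf_X$, and put $u_X:=Tf_X+a_X$. Then $u_X=f_X+o(1)$, so $u_X\neq0$, and $u_Xu_Y\to0$ for $X\neq Y$. The function $u_Xu_Y-a_Xa_Y$ lies in $\Cs$ and converges, so it vanishes. Thus $u_Xu_Y$ is constant, and therefore zero. The sets $\{u_X\neq0\}$ are then uncountably many disjoint nonempty open subsets of $(0,1)$, which is impossible.
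\end{proof}

\begin{defi}
Let $\Pol\subset C^\infty(0,1)$ be the algebra of functions with an expansion in the $\eps^{p/2}(\log\eps)^q$. Let $\Pol_-$ be the span of the singular monomials and put $\Pol_+:=\Pol\cap\Cn$. A scheme is \emph{minimal} if $\Pol_-\subset\Cs$.
\end{defi}

We have $\Pol=\Pol_-\oplus\Pol_+$, and both summands are closed under multiplication. Minimal schemes exist because $\Pol_-\cap\Cn=0$.

The coordinates of $\varphi$ are smooth by Proposition \ref{prop_sector}\eqref{it_local}. Evaluations on backgrounds and fields span the dual of the finite dimensional space $\V_\Gamma^{\mathrm{out}}$, so Corollary \ref{cor_cut} shows that $\varphi\in G(\Pol)$. We may therefore apply the algebraic Birkhoff factorization of \cite{ckI}; see also \cite[Theorem 4.1]{guo}. It says that there are unique characters $\varphi_\pm$ with
\[ \varphi=\varphi_-^{-1}*\varphi_+,\qquad\text{that is,}\qquad\varphi_+=\varphi\circ\varphi_-, \]
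such that $\varphi_+$ takes values in $\Pol_+$ and $\varphi_-$ maps the augmentation ideal into $\Pol_-$. If $\pi_-$ is the projection onto $\Pol_-$, then on 1PI graphs
\begin{equation} \label{eqn_birk}
\varphi_{-,\Gamma}=-\pi_-\sum_{\gamma\subsetneq E(\Gamma)}\varphi_{\Gamma/\gamma}\circ\varphi_{-,\gamma}.
\end{equation}
We write $\varphi_+(0)\in G(\R)$ for the limit of $\varphi_+$.

\section{Main theorem on the Birkhoff factorization of an effective field theory} \label{sec_main}

The characters $\varphi_\pm$ were defined without reference to a manifold. We now show that they renormalize the full, nonlocal, Feynman amplitudes on every manifold. By Lemma \ref{lem_all}, the theorem covers all local interactions.

\begin{theorem} \label{thm_main}
Let $b$ be a background, let $J$ be a natural interaction and put $I:=J|_b$.
\begin{enumerate}
\item \label{it_ct}
The rule $R^b(L):=\lim_{\eps\to0}F^b(\eps,L)\circ\varphi_-(\eps)$ exists for $0<L\leq\infty$. In a minimal scheme, the counterterms of Hamilton and Costello and the effective field theory are
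\[ C_\Gamma(\eps)=\varphi_{-,\Gamma}(\eps)(J)|_b,\qquad I-I^{CT}(\eps)=(\varphi_-(\eps)\cdot J)|_b,\qquad I[L]=R^b(L)\cdot J. \]
In particular, $C_\Gamma=0$ whenever $\Gamma$ has a bridge.
\item \label{it_form}
There are $\alpha\in G(\R)$, whose components on 1PI graphs have positive degree, and an infinitesimal character $\beta$ of degree zero, such that
\begin{equation} \label{eqn_form}
\varphi_-(\eps)=\theta_\eps(\alpha)\circ\exp(-\beta\log\eps).
\end{equation}
Thus the counterterm of a decorated 1PI graph vanishes if $\omega<0$. Otherwise it has only weights $k\leq\omega$, and its part of weight $k$ is $\eps^{(k-\omega)/2}$ times a polynomial in $\log\eps$ of degree at most $\ell(\Gamma)$.
\item \label{it_plus}
Let $O\in\V_\Gamma^{\mathrm{in}}$ be a decoration of superficial degree $\omega$. If $\Gamma$ is 1PI, then as $L\to0$,
\begin{equation} \label{eqn_short}
R^b_\Gamma(L)(O)=\big(\theta_L(\varphi_+(0))\circ\exp(-\beta\log L)\big)_\Gamma(O)|_b+o\big(L^{(N(\Gamma)-\omega)/2}\big).
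\end{equation}
For every $\Gamma$ and every $\sigma>0$,
\begin{equation} \label{eqn_cs}
R^{b_\sigma}_\Gamma(L)(O)=\sigma^{\omega-d}\big(R^b(\sigma^2L)\circ\exp(2\beta\log\sigma)\big)_\Gamma(O).
\end{equation}
\item \label{it_scheme}
For an arbitrary scheme there is $Y\in G(\Cn)$, independent of $b$ and $J$, such that the formulas in \eqref{it_ct} hold with $\varphi_-\circ Y$ in place of $\varphi_-$ and $R^b(L)\circ Y(0)$ in place of $R^b(L)$. The character $\varphi_-\circ Y$ has no components of negative degree, so again only 1PI graphs with $\omega\geq0$ have counterterms. The effective field theory is the one that a minimal scheme assigns to $(Y(0)\cdot J)|_b$.
\end{enumerate}
\end{theorem}

\begin{rem}
Summing over graphs in \eqref{it_ct} and \eqref{it_scheme} recovers \cite[Theorem 5.2]{ham}. Formula \eqref{eqn_form}, in which $\exp$ is the convolution exponential, is the analogue for the heat kernel cutoff of the result of \cite{ckII} that $\varphi_-$ is determined by its residue in dimensional regularization; our proof of it follows the same scaling idea. The observation that counterterms do not depend on $L$, and must therefore be local, comes from \cite{cos} and \cite[Lemma 4.11]{ham}. Below we use it to compute them.
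\end{rem}

\begin{proof}
Write $Z:=\varphi_-$ and put
\[ R(\eps,L):=F^b(\eps,L)\circ Z(\eps),\qquad \varphi_+(\eps,L):=\varphi(\eps,L)\circ Z(\eps). \]
The main step is to prove the following statements for all backgrounds, by induction on the number of edges of $\Gamma$.
\begin{itemize}
\item[(a)] $R_\Gamma(\eps,L)$ converges as $\eps\to0$, for $0<L\leq\infty$.
\item[(b)] The component of $Z_\Gamma$ of degree $j$ is $\eps^{-j/2}$ times a polynomial in $\log\eps$, and is zero if $j<0$.
\item[(c)] $\varphi_+(\eps,L)_\Gamma$ converges as $\eps\to0$, for $0<L\leq1$.
\end{itemize}
They are clear for corollas. Let $\Gamma$ have an edge, and fix a decoration $O\in\V^{\mathrm{in}}_\Gamma$ of superficial degree $\omega$. By Lemma \ref{lem_comp} we have $R(\eps,L)=F(P(1,L))\circ R(\eps,1)$, so
\begin{equation} \label{eqn_Lind}
R_\Gamma(\eps,L)-R_\Gamma(\eps,1)=\sum_{\gamma\subsetneq E(\Gamma)}F(P(1,L))_{\Gamma/\gamma}\circ R_\gamma(\eps,1).
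\end{equation}
The right side converges by induction, because it pairs tensor products of convergent distributions with fixed smooth kernels. It therefore suffices to prove (a) for $L=1$.

\smallskip
\emph{Graphs with a bridge.} Here $Z_\Gamma$ and $\varphi_+(\eps,L)_\Gamma$ vanish, so only (a) needs proof. Cut a bridge $e$ to obtain graphs $\Gamma_1,\Gamma_2$ with new legs $l_1,l_2$, and fix smooth fields on the legs of $\Gamma$. For $i=1,2$, regard $R_{\Gamma_i}(\eps,1)(O|_{\Gamma_i})$ as a functional of the field on $l_i$. It is a finite sum of amplitudes and local functionals with coefficients in $\Pol$. By Corollary \ref{cor_cut} it is integration against a smooth function $h_i(\eps)$ that has an expansion in $C^\infty(M)$. By induction $h_i(\eps)$ converges as a distribution, so its singular terms vanish. Hence it converges in $C^\infty(M)$.

We have $Z_\gamma=0$ whenever $e\in\gamma$. The other subsets $\gamma$ are unions of a set of edges of $\Gamma_1$ and a set of edges of $\Gamma_2$. So the value of $R_\Gamma(\eps,1)(O)$ on our fields is
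\[ \Big\langle h_1(\eps),\int_\eps^1e^{-t(\Delta+m^2)}h_2(\eps)\,dt\Big\rangle_{L^2(M)}. \]
This converges, since the heat operators are contractions on $L^2(M)$. The singular coefficients in the expansion of $R_\Gamma(\eps,1)(O)$ are thus distributions that vanish on products of fields. They are zero, which proves (a).

\smallskip
\emph{1PI graphs.} For $0<\eps<L\leq1$ and $k\geq0$, put
\[ \Rb(\eps,L):=\sum_{\gamma\subsetneq E(\Gamma)}F^b_{\Gamma/\gamma}(\eps,L)\big(Z_\gamma(\eps)(O)\big),\qquad \Rb^k(\eps,L):=\sum_{\gamma\subsetneq E(\Gamma)}\varphi^k_{\Gamma/\gamma}(\eps,L)\big(Z_\gamma(\eps)(O)\big). \]
By (b) for smaller graphs, $Z_\gamma(\eps)(O)$ is a finite sum of terms $\eps^{-j/2}(\log\eps)^iO'$, where $O'$ is a decoration of $\Gamma/\gamma$ of superficial degree $\omega-j$. Apply Corollary \ref{cor_cut} to each $O'$ and write $\log(\eps/L)=\log\eps-\log L$. For fixed $L$ we obtain
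\begin{align}
\Rb(\eps,L)&\simeq\sum_{p,q}\eps^{p/2}(\log\eps)^q\,L^{-(\omega+p)/2}\sum_i(\log L)^iH_{pqi}(\sqrt L), \label{eqn_full}\\
\Rb^k(\eps,L)|_b&\simeq\sum_{p,q}\eps^{p/2}(\log\eps)^q\,L^{(k-\omega-p)/2}\sum_i(\log L)^iH_{pqi}^{[k]}. \label{eqn_loc}
\end{align}
The sums over $i$ are finite and the $H_{pqi}$ are smooth on $[0,1]$. The same functions occur in both lines because the expansion of $B$ may be differentiated in $s$.

Now $R_\Gamma(\eps,L)(O)=\Rb(\eps,L)+Z_\Gamma(\eps)(O)|_b$, and the last term does not involve $L$. Since \eqref{eqn_Lind} converges, each singular coefficient in \eqref{eqn_full} is a constant function of $L$. As $L\to0$, that coefficient has the expansion
\[ \sum_{k\geq0}\sum_iL^{(k-\omega-p)/2}(\log L)^iH^{[k]}_{pqi}. \]
By uniqueness of expansions, for singular $(p,q)$ we have $H^{[k]}_{pqi}=0$ unless $i=0$ and $k=\omega+p$. Moreover the constant equals $H_{pq0}^{[\omega+p]}$, read as zero if $\omega+p<0$.

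Compare this with \eqref{eqn_loc}, noting that $p\leq0$ in a singular term. The singular part of $\Rb^k(\eps,L)|_b$ is independent of $L$, is $\eps^{(k-\omega)/2}$ times a polynomial in $\log\eps$, and vanishes for $k>\omega$. This holds for every $b$, hence for $\Rb^k$ itself. We also get
\[ \pi_-\Rb(\eps,L)=\sum_{0\leq k\leq\omega}\pi_-\Rb^k(\eps,1)|_b. \]
By admissibility $\omega\leq N(\Gamma)$, and $\Gamma/\gamma$ has the same type as $\Gamma$. So the recursion \eqref{eqn_birk} gives
\[ Z_\Gamma(\eps)(O)=-\sum_{0\leq k\leq N(\Gamma)}\pi_-\Rb^k(\eps,1)=-\sum_{0\leq k\leq\omega}\pi_-\Rb^k(\eps,1). \]
This proves (b). It also shows that $Z_\Gamma(O)|_b$ cancels the singular part of $\Rb(\eps,L)$, and that $Z_\Gamma(O)$ cancels that of $\sum_{k\leq N(\Gamma)}\Rb^k(\eps,L)$. These are (a) and (c), and the induction is complete.

\smallskip
\emph{Proof of \eqref{it_ct}.} The rule $R^b(L)$ exists by (a). In a minimal scheme, $Z_\Gamma(J)|_b$ is a finite sum of local functionals with coefficients in $\Cs$ whenever $\Gamma$ has an edge. With these in place of the $C_\Gamma$, the sum in \eqref{eqn_bphz} is $R_\Gamma(\eps,L)(J)$, which converges. By Lemma \ref{lem_comp},
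\[ W\big((Z(\eps)\cdot J)|_b,P(\eps,L)\big)=R(\eps,L)\cdot J, \]
which converges too. The three formulas now follow from the uniqueness established in Section \ref{sec_two}.

\smallskip
\emph{Proof of \eqref{it_form}.} By (b), the character $\widehat Z(\eps):=\theta_{1/\eps}Z(\eps)$ is polynomial in $\log\eps$ and has no components of negative degree. Fix $\lambda>0$ and put $L:=\min(1,\lambda)$. Using \eqref{eqn_phiscale}, we find for small $\eps$ that
\[ \theta_\eps\big(\widehat Z(\eps)^{-1}\circ\widehat Z(\eps/\lambda)\big)=Z(\eps)^{-1}\circ\theta_\lambda Z(\eps/\lambda)=\varphi_+(\eps,L)^{-1}\circ\theta_\lambda\varphi_+(\eps/\lambda,L/\lambda). \]
The right side converges by (c). The component of degree $j\geq0$ of the left side is $\eps^{-j/2}$ times a polynomial in $\log\eps$. It must therefore vanish for $j>0$ and be constant for $j=0$. So
\[ \Lambda_\lambda:=\widehat Z(\eps)^{-1}\circ\widehat Z(\eps/\lambda) \]
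has degree zero and does not depend on $\eps$. Being an identity of polynomials in $\log\eps$, this holds for all $\eps>0$.

It follows that $\Lambda_{\lambda\mu}=\Lambda_\lambda\circ\Lambda_\mu$. As $\Lambda_\lambda$ is polynomial in $\log\lambda$, it equals $\exp(\beta\log\lambda)$, where the infinitesimal character $\beta$ is its derivative at $\lambda=1$. Put $\alpha:=\widehat Z(1)$. Then $\widehat Z(\eps)=\alpha\circ\Lambda_{1/\eps}$, which is \eqref{eqn_form}. On 1PI graphs $\alpha$ has no component of degree zero, because elements of $\Pol_-$ have no constant term. The $n$th convolution power of $\beta$ vanishes on elements of $\Hf$ with fewer than $n$ loops, which gives the bound on the power of $\log\eps$.

\smallskip
\emph{Proof of \eqref{it_plus}.} From \eqref{eqn_form} we have
\begin{equation} \label{eqn_Zscale}
\theta_\lambda Z(\eps)=Z(\lambda\eps)\circ\exp(\beta\log\lambda).
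\end{equation}
With \eqref{eqn_phiscale} this gives $\varphi_+(\eps,L)=\theta_L\varphi_+(\eps/L,1)\circ\exp(-\beta\log L)$. So the main term of \eqref{eqn_short} is the limit of $\varphi_+(\eps,L)_\Gamma(O)|_b$. That limit is the sum over $k\leq N(\Gamma)$ of the terms $p=q=0$ in \eqref{eqn_loc}. The left side of \eqref{eqn_short} is the term $p=q=0$ in \eqref{eqn_full}. Taylor's theorem for the functions $H_{00i}$ proves \eqref{eqn_short}.

Next, \eqref{eqn_wscale} gives $F^{b_\sigma}_\Gamma(\eps,L)(O)=\sigma^{\omega-d}F^b_\Gamma(\sigma^2\eps,\sigma^2L)(O)$, and the same holds for corollas by \eqref{eqn_scale}. A component of $Z_\gamma$ of degree $j$ lowers $\omega$ by $j$, so
\[ \big(F^{b_\sigma}(\eps,L)\circ Z(\eps)\big)_\Gamma(O)=\sigma^{\omega-d}\big(F^b(\sigma^2\eps,\sigma^2L)\circ\theta_{\sigma^2}Z(\eps)\big)_\Gamma(O). \]
Substituting \eqref{eqn_Zscale} and letting $\eps\to0$ proves \eqref{eqn_cs}.

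\smallskip
\emph{Proof of \eqref{it_scheme}.} Let $T$ be the projection of the given scheme. Define $Y$ on 1PI graphs, by induction on the number of edges, by
\[ Y_\Gamma:=-(1-T)\sum_{\gamma\subsetneq E(\Gamma)}Z_{\Gamma/\gamma}\circ Y_\gamma. \]
Then $Y\in G(\Cn)$. By (b) and induction, neither $Y$ nor $Z\circ Y$ has components of negative degree. On a 1PI graph,
\[ (Z\circ Y)_\Gamma=Y_\Gamma+\sum_{\gamma\subsetneq E(\Gamma)}Z_{\Gamma/\gamma}\circ Y_\gamma=T\sum_{\gamma\subsetneq E(\Gamma)}Z_{\Gamma/\gamma}\circ Y_\gamma \]
has coefficients in $\Cs$. Also $F^b(\eps,L)\circ(Z\circ Y)(\eps)=R(\eps,L)\circ Y(\eps)$ converges to $R^b(L)\circ Y(0)$, because the spaces $\V(g,A)$ are finite dimensional. The proof of \eqref{it_ct} therefore applies to $Z\circ Y$. Finally, Lemma \ref{lem_comp} gives $I[L]=R^b(L)\cdot(Y(0)\cdot J)$, which is the last assertion.
\end{proof}

\begin{example}
Take $d=4$, no tensors and $N(g,n)=4-n$, and decorate every vertex with $\int_Mf_1f_2f_3f_4$. Let $\mathrm{Scal}$ denote the scalar curvature. For the graph with one vertex and one loop, the expansion $K_t(y,y)\simeq(4\pi t)^{-2}\big(1+t(\frac16\mathrm{Scal}-m^2)+\cdots\big)$ gives
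\[ \alpha_\Gamma=-\frac1{(4\pi)^2}\int_Mf_1f_2,\qquad\beta_\Gamma=-\frac1{(4\pi)^2}\int_M\big(\tfrac16\mathrm{Scal}-m^2\big)f_1f_2. \]
For two vertices joined by two edges we have $U=t_1+t_2$, and
\[ \varphi_\Gamma=\frac1{(4\pi)^2}\log\frac{(1+\eps)^2}{4\eps}\int_Mf_1f_2f_3f_4,\qquad\alpha_\Gamma=0,\qquad\beta_\Gamma=-\frac1{(4\pi)^2}\int_Mf_1f_2f_3f_4. \]
At every loop order and on every compact four-manifold, Theorem \ref{thm_main} shows that the minimal counterterm of a four-point graph is $\int_Mf_1f_2f_3f_4$ times a polynomial in $\log\eps$, and that this polynomial does not depend on the manifold.
\end{example}

\end{document}
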